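\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mon}[1]{(\mathrm{Mon}_{#1})}
\newcommand{\Con}[1]{(\mathrm{Con}_{#1})}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Matrix convexity and monotonicity on general sets]{Matrix convexity and monotonicity of fixed order on general sets}
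\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize Jensen's matrix inequality of fixed order on every subset of the real line by divided differences. The same condition characterizes $n$-convexity on sets without isolated points. This fails on generic finite sets, but on every set the condition lies between $(2n-1)$-convexity and $n$-convexity. We also prove that an $n$-monotone function preserves an inequality between matrices of any size as soon as one of them has at most $n$ distinct eigenvalues, and that no finite order of monotonicity guarantees even a $2$-monotone extension to the convex hull.
\end{abstract}

\maketitle

\section{Introduction}

Let $F \subset \R$. A function $f : F \to \R$ is called $n$-monotone if $A \leq B$ implies $f(A) \leq f(B)$ for Hermitian $n \times n$ matrices with spectra in $F$. It is called $n$-convex if
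\begin{align*}
	f(tA + (1-t)B) \leq t f(A) + (1-t) f(B)
\end{align*}
whenever $0 < t < 1$ and the Hermitian $n \times n$ matrices $A$, $B$ and $tA + (1-t)B$ all have their spectra in $F$. Each property implies the same property of lower order.

On open intervals these classes were described by Loewner \cite{Low} and Kraus \cite{Kraus} through matrices of divided differences. Local criteria are due to Dobsch \cite{Dob} and Donoghue \cite{Don} in the monotone case, and to Hein\"avaara \cite{Heina} in the convex case. In \cite{Gen} Hein\"avaara replaced the matrices by scalar conditions, which make sense on any set. Write $[x_0, \ldots, x_m]_f$ for the divided difference and $\R_m[x]$ for the real polynomials of degree at most $m$. The conditions are
\begin{align}
	[x_0, x_1, \ldots, x_{2k-1}]_{f q^2} &\geq 0, \tag{$\mathrm{Mon}_n$} \\
	[x_0, x_1, \ldots, x_{2k}]_{f q^2} &\geq 0, \tag{$\mathrm{Con}_n$}
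\end{align}
each required for all $1 \leq k \leq n$, all $q \in \R_{k-1}[x]$ and all distinct $x_i \in F$.

\begin{thm}[Hein\"avaara {\cite[Theorems 1.7 and 1.4]{Gen}}]\label{known}
	For any $F \subset \R$, a function $f : F \to \R$ is $n$-monotone if and only if it satisfies $\Mon{n}$. If $F$ is an open interval, then $f$ is $n$-convex if and only if it satisfies $\Con{n}$.
\end{thm}

The convex half is deduced in \cite{Gen} from Kraus' theorem, which ties it to intervals. The obstacle to a direct proof, pointed out there, is that three spectra must be controlled at once. We know of no later work on convexity of fixed order on general sets.

In this paper both halves of Theorem \ref{known} are strengthened. The proof of the monotone half in \cite{Gen} uses that $A$ and $B$ together have at most $2n$ eigenvalues. In fact one of the two matrices may be arbitrary.

\begin{thm}\label{one_sided}
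	Let $F \subset \R$ and let $f : F \to \R$ satisfy $\Mon{n}$. Let $A \leq B$ be Hermitian matrices of any size with spectra in $F$. If at least one of them has at most $n$ distinct eigenvalues, then $f(A) \leq f(B)$.
\end{thm}

One cannot allow $n+1$ eigenvalues, since $n$-monotone functions need not be $(n+1)$-monotone \cite{HJT}.

For functions that are convex of all orders on an interval, Davis \cite{Davis} and Choi \cite{Choi} proved a Jensen inequality for compressions and for unital positive maps; see also \cite{HP}. Its fixed order version turns out to be the exact meaning of $\Con{n}$ on every set.

\begin{thm}\label{jensen}
	Let $F \subset \R$, $n \geq 1$ and $f : F \to \R$. The following are equivalent.
	\begin{enumerate}[(i)]
		\item $f$ satisfies $\Con{n}$.
		\item $f(V^* X V) \leq V^* f(X) V$ for every isometry $V : \C^n \to \C^{n+1}$ and every Hermitian $X$ such that $X$ and $V^* X V$ have spectra in $F$.
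		\item $f(\Phi(X)) \leq \Phi(f(X))$ for every unital positive map $\Phi$ between matrix algebras of any sizes and every Hermitian $X$ such that $X$ and $\Phi(X)$ have spectra in $F$ and $\Phi(X)$ has at most $n$ distinct eigenvalues.
	\end{enumerate}
	These conditions imply that $f$ is $n$-convex.
\end{thm}

The usual way back from convexity to Jensen's inequality averages $X$ with a unitary conjugate. It is not available here, because the average has an eigenvalue that need not lie in $F$. Call a point of $F$ \emph{inner} if it is neither the smallest nor the largest point of $F$.

\begin{thm}\label{converse}
	Let $F \subset \R$ and $n \geq 1$. An $N$-convex function $f : F \to \R$ satisfies $\Con{n}$ in each of the following cases.
	\begin{enumerate}[(i)]
		\item $N = n$, and no inner point of $F$ is isolated.
		\item $N = n+1$, and some inner point of $F$ is not isolated.
		\item $N = 2n-1$, and $F$ is arbitrary.
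	\end{enumerate}
\end{thm}

\begin{cor}\label{perfect}
	If no inner point of $F$ is isolated, then $f : F \to \R$ is $n$-convex if and only if it satisfies $\Con{n}$.
\end{cor}

This covers all intervals, all open sets, Cantor sets and $\Q$, and the proof does not use Kraus' theorem. It is natural to hope that the hypothesis on $F$ can be dropped. It cannot.

\begin{thm}\label{generic}
	Let $F$ consist of $2n+1$ real numbers that are algebraically independent over $\Q$. If $n \geq 2$, some $n$-convex function on $F$ violates $\Con{n}$. If $n \geq 5$, even some $(n+1)$-convex function does.
\end{thm}

So the least $N$ for which $N$-convexity implies $\Con{n}$ on all sets is $1$ for $n = 1$ and $3$ for $n = 2$. For $n \geq 3$ we do not determine it: it is at most $2n-1$ and at least $n+1$, and it is at least $n+2$ when $n \geq 5$.

We finally turn to extensions. Following work of {\v{S}}mul'jan \cite{Smulj}, Chandler \cite{Chandler} showed that a function that is monotone of all orders on an open set extends to such a function on the convex hull. Donoghue \cite{Don_gen} treated general sets. Theorems \ref{jensen} and \ref{converse} give the convex counterpart.

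\begin{cor}\label{extension}
	Let $F \subset \R$. If $f : F \to \R$ is $n$-convex for every $n$, then it extends to a function on $\conv(F)$ that is $n$-convex for every $n$.
\end{cor}

For fixed $n \geq 2$, an $n$-monotone function need not have an $n$-monotone extension \cite[Theorem 7.5]{Gen}. This leaves open whether a sufficiently high order on $F$ yields a prescribed lower order on $\conv(F)$. The answer is negative already for order two.

\begin{thm}\label{no_extension}
	For every $N \geq 1$ there are $\rho > 1$ and a function $f$ on $F = \{\rho^j : j \in \Z\}$ such that $f$ is $N$-monotone and $-f$ is $N$-convex, while $f$ has no $2$-monotone extension and $-f$ has no $2$-convex extension to $(0, \infty)$.
\end{thm}

\section{Preliminaries}

We use the pairing between functions and rational functions from \cite[Section 2]{Gen}. Let $\RR(F)$ be the real span of the functions $1/(z-x)$, $x \in F$, and extend $\langle f, 1/(z-x) \rangle_L = f(x)$ linearly to $\RR(F)$. For a finite set $S \subset \R$ put $p_S(z) = \prod_{x \in S}(z-x)$, and for a Hermitian matrix $A$ put $R_A = R_A(z) = (z-A)^{-1}$. The variable $z$ is always real. Partial fractions and the spectral theorem give
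\begin{align}\label{pairing}
	[x_0, \ldots, x_m]_{f q^2} = \left\langle f, q^2/p_S \right\rangle_L, \qquad \langle f(A) w, w \rangle = \big\langle f, \langle R_A w, w \rangle \big\rangle_L,
\end{align}
where $S = \{x_0, \ldots, x_m\}$ and $2 \deg q \leq m$.

\begin{lem}[Markov--Luk\'acs]\label{lukacs}
	Let $a < b$ and $P \in \R_m[x]$. Assume that $P \geq 0$ on $[b, \infty)$ and $(-1)^m P \geq 0$ on $(-\infty, a]$.
	\begin{enumerate}[(i)]
		\item If $m = 2l$, then $P = q_1^2 + (z-a)(z-b) q_2^2$ with $q_1 \in \R_l[x]$, $q_2 \in \R_{l-1}[x]$.
		\item If $m = 2l+1$, then $P = (z-a) q_1^2 + (z-b) q_2^2$ with $q_1, q_2 \in \R_l[x]$.
	\end{enumerate}
\end{lem}
\begin{proof}
	Normalize $(a,b) = (-1,1)$ and apply \cite[Theorem 1.21.1]{Szego} to $x^m P(1/x)$, which is non-negative on $[-1,1]$.
\end{proof}

\begin{defn}
	For $j \in \{2,3\}$ and a finite set $S$, let $K_j(S)$ be the convex cone of real rational functions $r = O(z^{-j})$, with poles of any order in $S$ and no other poles, such that $r \geq 0$ to the right of $S$ and $(-1)^j r \geq 0$ to the left of $S$.
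\end{defn}

The next lemma is the key step in the proof of \cite[Theorem 1.7]{Gen}, together with its odd analogue.

\begin{lem}\label{few_poles}
	Let $S \subset F$ and $r \in K_j(S) \cap \RR(S)$. Then $\langle f, r \rangle_L \geq 0$ in both of the following cases: $j = 2$, $|S| \leq 2n$ and $f$ satisfies $\Mon{n}$; or $j = 3$, $|S| \leq 2n+1$ and $f$ satisfies $\Con{n}$.
\end{lem}
\begin{proof}
	Assume $r \neq 0$, and apply Lemma \ref{lukacs} to $P = r p_S$ with $m = |S| - j$, $a = \min S$ and $b = \max S$. It writes $r$ as a sum of functions $q^2/p_{S'}$, where $S' \subset S$, $|S'| \equiv j \pmod 2$ and $2 \deg q \leq |S'| - j$. Now use (\ref{pairing}).
\end{proof}

The rational functions we meet have too many poles for Lemma \ref{few_poles}. We reduce their number by splitting them into pieces with double poles, and regrouping the pieces so that the double poles cancel.

\begin{lem}\label{regroup}
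	Let $Y' \subset Y \subset F$ be finite. Let $r = r_1 + \cdots + r_m$, where $r_i \in K_j(Y \cup \{x_i\})$ for some $x_i \in F$. Assume that the poles of each $r_i$ are at most double on $Y'$ and simple elsewhere, and that $r$ has only simple poles. Then $r$ is a sum of functions each of which lies in $K_j(S) \cap \RR(S)$ for some $S \subset F$ with $|S| \leq |Y| + |Y'| + 1$.
\end{lem}
\begin{proof}
	Consider the cone of those $\lambda \in [0,\infty)^m$ for which $\sum \lambda_i r_i$ has only simple poles. It contains $(1, \ldots, 1)$, and it is cut out of the orthant by $|Y'|$ linear equations. As in Carath\'eodory's theorem, it is therefore generated by its elements with at most $|Y'| + 1$ non-zero coordinates. For such an element take $S = Y \cup \{x_i : \lambda_i \neq 0\}$.
\end{proof}

We also need the classical converse of Cauchy's interlacing theorem \cite{FP}. Given $x_0 < \cdots < x_{2k}$, write $E = \{x_0, x_2, \ldots, x_{2k}\}$ and $Y = \{x_1, x_3, \ldots, x_{2k-1}\}$. By interlacing,
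\begin{align}\label{arrow}
	\frac{p_E}{p_Y} = z - d - \sum_{y \in Y} \frac{v_y^2}{z-y}
\end{align}
with $d$ real and all $v_y$ real and non-zero. Put
\begin{align*}
	D_Y = \diag(y)_{y \in Y}, \qquad X = \begin{pmatrix} D_Y & v \\ v^T & d \end{pmatrix},
\end{align*}
and let $e$ be the last basis vector. Then $\spec X = E$ and $\langle R_X e, e \rangle = p_Y/p_E$. For every $q \in \R_{k-1}[x]$ there is $w \in \R^k$ with $\langle R_{D_Y} w, v \rangle = q/p_Y$. For $u = (w, 0)$, block inversion gives
\begin{align}\label{arrow_identity}
	\langle R_X u, u \rangle - \langle R_{D_Y} w, w \rangle = \langle R_{D_Y} w, v \rangle^2 \, \langle R_X e, e \rangle = \frac{q^2}{p_Y p_E}.
\end{align}

\section{Monotone case}

\begin{proof}[Proof of Theorem \ref{one_sided}]
	The function $x \mapsto -f(-x)$ satisfies $\Mon{n}$ on $-F$, so we may assume that $Y = \spec A$ has at most $n$ points. Put $a = \min Y$ and $D = B - A$, so that $0 \leq D \leq B - a$. Let $\Pi_x$ be the spectral projections of $B$, with $\Pi_x = 0$ for $x \notin \spec B$. Note that $D \Pi_a = 0$. Put
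	\begin{align*}
		W = \sum_{x > a} \frac{\Pi_x}{x-a}, \qquad D_0 = D - DWD.
	\end{align*}
	From $D \leq B - a$ we get $\|W^{1/2} D^{1/2}\| \leq 1$, and hence $D_0 \geq 0$. If $Av = av$, then $Dv = (B-a)v$, so $DWDv = D(I - \Pi_a)v = Dv$. Thus $D_0$ vanishes on $\ker(A-a)$.

	Fix $w$ and let $r = \langle (R_B - R_A) w, w \rangle$. Since $R_B - R_A = R_A (D + D R_B D) R_A$, we have $r = r_a + \sum_{x > a} r_x$, where
	\begin{align*}
		r_a = \| D_0^{1/2} R_A w \|^2, \qquad r_x = \frac{z-a}{(z-x)(x-a)} \, \| \Pi_x D R_A w \|^2.
	\end{align*}
	Each $r_x$, including $r_a$, lies in $K_2(Y \cup \{x\})$. The function $r_a$ has no pole at $a$, and the others have at most a simple pole there. For $x > a$ the function $\Pi_x D R_A = \Pi_x (x-A) R_A$ is regular at $x$, so the pole of $r_x$ at $x$ is at most simple even if $x \in Y$.

	Lemma \ref{regroup} therefore applies with $Y' = Y \setminus \{a\}$, and it produces sets with $|S| \leq 2n$. By Lemma \ref{few_poles}, $\langle (f(B) - f(A)) w, w \rangle = \langle f, r \rangle_L \geq 0$.
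\end{proof}

\section{Convex case}

\begin{proof}[Proof of Theorem \ref{jensen}]
	(i) $\Rightarrow$ (iii). Let $\Pi_x$ be the spectral projections of $X$, and put $W_x = \Phi(\Pi_x) \geq 0$, $C = \Phi(X)$ and $Y = \spec C$. Then $\sum W_x = I$ and $\sum x W_x = C$. Using $(x-C) R_C = I - (z-x) R_C$ we compute
	\begin{align*}
		\sum_x \frac{R_C (x-C) W_x (x-C) R_C}{z-x} &= \sum_x \frac{W_x}{z-x} - 2 R_C + R_C (z-C) R_C = \Phi(R_X) - R_C.
	\end{align*}
	So for any $w$ the function $r = \langle (\Phi(R_X) - R_C) w, w \rangle \in \RR(F)$ is the sum of
	\begin{align*}
		r_x = \frac{\| W_x^{1/2} (x-C) R_C w \|^2}{z-x} \in K_3(Y \cup \{x\}), \qquad x \in \spec X.
	\end{align*}
	As $(x-C) R_C$ is regular at $x$, the pole of $r_x$ at $x$ is at most simple. Its other poles are at most double and lie in $Y$. Lemma \ref{regroup} with $Y' = Y$ produces sets with $|S| \leq 2n+1$, and Lemma \ref{few_poles} gives
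	\begin{align*}
		\langle (\Phi(f(X)) - f(C)) w, w \rangle = \langle f, r \rangle_L \geq 0.
	\end{align*}

	(iii) $\Rightarrow$ (ii) is trivial.

	(ii) $\Rightarrow$ (i). By adding a scalar direct summand, we see that (ii) also holds for isometries $\C^k \to \C^{k+1}$ with $k \leq n$. Now pair $f$ with (\ref{arrow_identity}).

	Finally, $n$-convexity follows from (iii) with $X = A \oplus B$ and $\Phi(Z) = V^* Z V$, where $V w = (\sqrt{t}\, w, \sqrt{1-t}\, w)$.
\end{proof}

\begin{rem}
	If $|F| \geq 2n+2$, it is enough to check $\Con{n}$ for $k = n$. As in \cite[Section 3]{Gen}, one passes from $k$ to $k+1$ by choosing three further points $y_0 < y_1 < y_2$ of $F$ and multiplying $q^2/p_S$ by
	\begin{align*}
		1 = \theta \frac{(z-y_0)^2}{(z-y_0)(z-y_1)} + (1-\theta) \frac{(z-y_2)^2}{(z-y_1)(z-y_2)},
	\end{align*}
	where $y_1 = \theta y_0 + (1-\theta) y_2$.
\end{rem}

\section{From matrix convexity to divided differences}

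\begin{defn}
	A \textbf{triple} of weight $t \in (0,1)$ consists of Hermitian matrices $A, B, C$ with $C = tA + sB$, where $s = 1-t$. We write
	\begin{align*}
		H = B - A, \qquad G = s R_A + t R_B, \qquad \Gamma = t R_A + s R_B - R_C, \qquad r_u = \langle \Gamma u, u \rangle.
	\end{align*}
\end{defn}

Thus $f$ is $N$-convex if and only if $\langle f, r_u \rangle_L \geq 0$ for all $N \times N$ triples with spectra in $F$ and all $u$. We have $A = C - sH$ and $B = C + tH$, and $G = R_A (z-C) R_B$. Substituting
\begin{align*}
	R_A &= R_C - s R_C H R_C + s^2 R_C H R_A H R_C, \\
	R_B &= R_C + t R_C H R_C + t^2 R_C H R_B H R_C
\end{align*}
into $\Gamma$ gives
\begin{align}\label{gap}
	\Gamma = ts\, R_C H G H R_C, \qquad r_u = ts \, \langle G \, H R_C u, H R_C u \rangle.
\end{align}

Throughout this section $f$ is at least $1$-convex, so its difference quotients at an inner point $y$ are bounded near $y$. For each non-isolated inner point $y$, fix a sequence $y_\nu \to y$ in $F \setminus \{y\}$ along which $[y, y_\nu]_f$ converges. Define $\langle f, (z-y)^{-2} \rangle_L$ to be this limit. Note that $f(y_\nu) \to f(y)$.

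\begin{lem}\label{limit}
	Let $S \subset F$ be finite and let $T \subset S$ consist of non-isolated inner points. For each $y \in T$ let either $\tilde{y}_\nu = y_\nu$ for all $\nu$, or $\tilde{y}_\nu = y$ for all $\nu$. Let $r_\nu$ be rational functions vanishing at infinity, with denominators dividing $p_S \prod_{y \in T} (z - \tilde{y}_\nu)$. If $r_\nu \to r$ pointwise on a half-line, then $\langle f, r_\nu \rangle_L \to \langle f, r \rangle_L$.
\end{lem}
\begin{proof}
	Expand $r_\nu$ in the functions $1/(z-x)$, $x \in S$, and $1/((z-y)(z-\tilde{y}_\nu))$, $y \in T$. These converge to linearly independent functions, so the coefficients converge. Their pairings with $f$ converge by definition.
\end{proof}

The main tool of this section allows us to add poles to the vector function $H R_C u$ in (\ref{gap}), at the price of one dimension for each pole.

\begin{lem}\label{border}
	Let $(A_0, B_0, C_0)$ be a real $m \times m$ triple of weight $t_0$ with spectra in $F$ and with $\tr H_0 \neq 0$. Assume that $m = 1$, or that $m = 2$ and $A_0 B_0 \neq B_0 A_0$. Let $T \subset F$ be finite and disjoint from the three spectra, and let
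	\begin{align*}
		\xi(z) = H_0 R_{C_0}(z) u_0 + \sum_{y \in T} \frac{\xi_y}{z-y}, \qquad u_0 \in \R^m, \quad \xi_y \in \R^m \setminus \{0\}.
	\end{align*}
	Assume that for each $y \in T$ either $\langle G_0(y) \xi_y, \xi_y \rangle = 0$, or $y$ is a non-isolated inner point. If $f$ is $(m + |T|)$-convex, then $\langle f, \langle G_0 \xi, \xi \rangle \rangle_L \geq 0$.
\end{lem}
\begin{proof}
	Take $C_0$ to be diagonal. We first claim that the map
	\begin{align}\label{base_map}
		(t, H_1) \mapsto \big( \text{eigenvalues of } C_0 - sH_1, \ \text{eigenvalues of } C_0 + tH_1 \big),
	\end{align}
	with $H_1$ real symmetric, is a local diffeomorphism at $(t_0, H_0)$. Indeed, the eigenvalues are simple, and we can invert smoothly as follows. The two traces determine $\tr H_1 \neq 0$ and then $t$, which settles $m = 1$. For $m = 2$, the traces of the two squares determine $\tr C_0 H_1$ and $\tr H_1^2$ through a linear system with determinant $-2st$. Since $C_0$ is not scalar and the off-diagonal entry of $H_0$ is non-zero, these data determine $H_1$ smoothly.

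	Now consider the triples of weight $t$ given by
	\begin{align*}
		C = C_0 \oplus \diag(c_y)_{y \in T}, \qquad
		H = \begin{pmatrix} H_1 & (\varepsilon_y \eta_y)_{y \in T} \\ (\varepsilon_y \eta_y)_{y \in T}^T & \diag(\varepsilon_y^2 \delta_y)_{y \in T} \end{pmatrix},
	\end{align*}
	where the $\eta_y \in \R^m$ are columns. We work near the base point $t = t_0$, $H_1 = H_0$, $\eta_y = \xi_y$, $c_y = y$, $\varepsilon = 0$; the base values of $\delta_y$ are chosen below. There $A$ and $B$ have simple spectra, so their eigenvalues are analytic in all parameters. The eigenvalues near $y$ are even in $\varepsilon_y$ and equal $c_y$ when $\varepsilon_y = 0$. Hence they have the form $c_y + \varepsilon_y^2 \alpha_y$ for $A$ and $c_y + \varepsilon_y^2 \beta_y$ for $B$, with $\alpha_y$ and $\beta_y$ analytic. At $\varepsilon = 0$, Schur complements give
	\begin{align*}
		\alpha_y &= -s \delta_y + s^2 \langle (c_y - C_0 + sH_1)^{-1} \eta_y, \eta_y \rangle, \\
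		\beta_y &= t \delta_y + t^2 \langle (c_y - C_0 - tH_1)^{-1} \eta_y, \eta_y \rangle.
	\end{align*}
	So at $\varepsilon = 0$ the difference $\beta_y - \alpha_y$ has $\delta_y$-derivative $1$, while $t \alpha_y + s \beta_y$ does not depend on $\delta_y$. At the base point the latter equals
	\begin{align*}
		\gamma_y := t_0 s_0 \langle G_0(y) \xi_y, \xi_y \rangle,
	\end{align*}
	and its $\eta_y$-gradient is $2 t_0 s_0 G_0(y) \xi_y$. This is non-zero, because $G_0 = R_{A_0} (z - C_0) R_{B_0}$ is invertible at $y$. Choose the base value of $\delta_y$ so that $\alpha_y = \beta_y = \gamma_y$ at the base point.

	We impose the equations $\alpha_y = \beta_y = \gamma_y$ for $y \in T$, and we require the remaining eigenvalues of $A$ and $B$ to be those of $A_0$ and $B_0$. At $\varepsilon = 0$ the last requirement involves only the map (\ref{base_map}), and the two equations for $y$ involve only $t$, $H_1$, $\eta_y$, $\delta_y$ and $c_y$. Hence the derivative of the system with respect to $(t, H_1, \eta, \delta)$ is block triangular with surjective diagonal blocks. By the implicit function theorem, there is a solution for all $(c_y, \varepsilon_y)$ near $(y, 0)$, and it tends to the base point. For this solution
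	\begin{align*}
		\spec A &= \spec A_0 \cup \{c_y + \gamma_y \varepsilon_y^2 : y \in T\}, \\
		\spec B &= \spec B_0 \cup \{c_y + \gamma_y \varepsilon_y^2 : y \in T\}.
	\end{align*}

	If $\gamma_y = 0$, take $c_y = y$ and $\varepsilon_y = 1/\nu$. Otherwise choose $c_y$ and $\varepsilon_y > 0$ so that $\{c_y, c_y + \gamma_y \varepsilon_y^2\} = \{y, y_\nu\}$. All three spectra now lie in $F$. Let $u = (u_0, (1/\varepsilon_y)_{y \in T})$. The first $m$ coordinates of $H R_C u$ are
	\begin{align*}
		H_1 R_{C_0} u_0 + \sum_{y \in T} \frac{\eta_y}{z - c_y},
	\end{align*}
	which tends to $\xi$ as $\nu \to \infty$, and the coordinate with index $y$ is $O(\varepsilon_y)$. By (\ref{gap}), $r_u \to t_0 s_0 \langle G_0 \xi, \xi \rangle$ for large $z$. Since $\langle f, r_u \rangle_L \geq 0$, Lemma \ref{limit} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
	Fix $k \leq n$, points $x_0 < \cdots < x_{2k}$ of $F$ and $q \in \R_{k-1}[x]$, and let $E$ and $Y$ be as in (\ref{arrow}). We must show that $\langle f, q^2/(p_Y p_E) \rangle_L \geq 0$. By continuity in $q$, we may assume that $q$ does not vanish at any $x_i$.

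	\emph{Case} (i). The points of $Y$ are inner, hence not isolated. Fix $x \in E$ and $y \in Y$, and put $T = Y \setminus \{y\}$. For large $\nu$, let $a < c < b$ be the points $x, y, y_\nu$ in increasing order. Apply Lemma \ref{border} to the scalar triple $(a, b, c)$ and to $\xi = q/((z-c) p_T)$. Here $m + |T| = k$ and $G_0 = (z-c)/((z-a)(z-b))$, so
	\begin{align*}
		\left\langle f, \frac{q^2}{(z-x)(z-y)(z-y_\nu) p_T^2} \right\rangle_L \geq 0.
	\end{align*}
	Lemma \ref{limit} gives $\langle f, q^2/((z-x) p_Y^2) \rangle_L \geq 0$. (This is the positivity of a Kraus matrix with a free base point, as in \cite{Heina}.) By interlacing, $p_Y/p_E$ is a positive combination of the functions $1/(z-x)$, $x \in E$. Taking the same combination of our inequalities gives the claim.

	\emph{Case} (ii). Let $y$ be a non-isolated inner point. We may assume $y \notin Y$: otherwise replace the node $y$ by $y_\nu$ and use $f(y_\nu) \to f(y)$. Let $X$, $v$, $d$ and $u = (w,0)$ be as in (\ref{arrow_identity}).

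	If $d = y$, we use the averaging argument of Davis \cite{Davis}. With $J = \diag(1, \ldots, 1, -1)$, the triple $(X, JXJ, D_Y \oplus d)$ of weight $1/2$ has spectra in $F$, and its $r_u$ is (\ref{arrow_identity}).

	Assume then that $d \neq y$. For $O$ orthogonal and near $I$, $c$ near $y$, and $\sigma$ near $0$, put
	\begin{align*}
		C = D_Y \oplus c, \qquad B = O X O^T, \qquad A = C - \sigma (B - C).
	\end{align*}
	For $\sigma > 0$ this is a triple of weight $1/(1+\sigma)$. The eigenvalue of $A$ near $x \in Y$ has the form $x - \sigma \psi_x(O, \sigma, c)$, with $\psi_x$ analytic and $\psi_x(O, 0, c) = B_{xx} - x$. In particular $\psi_x(I, 0, y) = 0$. Rotating in the plane spanned by $e$ and the basis vector with index $x$ changes $B_{xx}$ at the rate $\pm 2 v_x \neq 0$, and it does not change $B_{x'x'}$ for the other $x' \in Y$. So the implicit function theorem gives $O = O(\sigma, c)$, tending to $I$ as $(\sigma, c) \to (0, y)$, such that all $\psi_x$ vanish. Comparing traces, we find $\spec A = Y \cup \{c - \sigma(d-c)\}$.

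	Since $d \neq y$, for large $\nu$ we can choose $c$ and $\sigma > 0$ so that $\{c, c - \sigma(d-c)\} = \{y, y_\nu\}$, and then $\sigma \to 0$. All spectra lie in $F$. As $\nu \to \infty$ we have $G \to R_X$ and $H R_C u \to \langle R_{D_Y} w, v \rangle e$. By (\ref{gap}) and (\ref{arrow_identity}), $r_u/(ts) \to q^2/(p_Y p_E)$, and Lemma \ref{limit} applies.

	\emph{Case} (iii). For $k = 1$ the claim is $1$-convexity, so let $k \geq 2$. Write
	\begin{align*}
		(a, a', b', b) = (x_0, x_1, x_{2k-1}, x_{2k}), \qquad U = \{a, a', b', b\}, \qquad T = \{x_2, \ldots, x_{2k-2}\}.
	\end{align*}
	Define $t$ by $t(a'-a) = s(b-b')$. For unit vectors $v_1, v_2 \in \R^2$ put
	\begin{align*}
		A_0 = b' I - (b'-a) v_1 v_1^T, \qquad B_0 = a' I + (b-a') v_2 v_2^T, \qquad C_0 = t A_0 + s B_0.
	\end{align*}
	Then $\spec A_0 = \{a, b'\}$, $\spec B_0 = \{a', b\}$, $\tr C_0 = a' + b'$ and $\tr H_0 > 0$. The distance between the eigenvalues of $C_0$ is $|t-s|(b'-a') < b'-a'$ when $v_1 = v_2$. It is $b' - a' + 2t(a'-a) > b'-a'$ when $v_1 \perp v_2$. So for some intermediate angle $\spec C_0 = \{a', b'\}$, and then $A_0$ and $B_0$ do not commute.

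	By (\ref{gap}), $\Gamma_0 = O(z^{-3})$, so $p_U \Gamma_0$ is a matrix polynomial of degree at most one. The residues of $\Gamma_0$ at $a$ and $b$ are $t v_1 v_1^T$ and $s v_2 v_2^T$. Hence
	\begin{align*}
		p_U \Gamma_0 = \kappa_1 (z-b) v_1 v_1^T + \kappa_2 (z-a) v_2 v_2^T, \qquad \kappa_1, \kappa_2 > 0.
	\end{align*}
	The polynomial $p_T$ has degree $2k-3$, and its roots lie in $(a,b)$. Since $v_1$ and $v_2$ are linearly independent, Lemma \ref{lukacs} (ii) provides an $\R^2$-valued polynomial $\omega$ of degree at most $k-2$ with $\langle p_U \Gamma_0 \omega, \omega \rangle = p_T$. Put
	\begin{align*}
		\xi = \frac{q}{p_T} H_0 R_{C_0} \omega.
	\end{align*}
	This function vanishes at infinity and has simple poles in $T \cup \spec C_0$. Its residue at an eigenvalue of $C_0$ is $H_0$ applied to a vector of the corresponding eigenspace. So $\xi$ has the form considered in Lemma \ref{border}. By (\ref{gap}),
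	\begin{align*}
		ts \langle G_0 \xi, \xi \rangle = \frac{q^2}{p_T^2} \langle \Gamma_0 \omega, \omega \rangle = \frac{q^2}{p_T p_U} = \frac{q^2}{p_Y p_E}.
	\end{align*}
	At each $y \in T$ this has a pole of order exactly one. Therefore $\xi_y \neq 0$ and $\langle G_0(y) \xi_y, \xi_y \rangle = 0$. Since $2 + |T| = 2k-1 \leq N$, Lemma \ref{border} applies.
\end{proof}

Corollary \ref{perfect} follows from case (i) and Theorem \ref{jensen}.

\section{Generic finite sets}

The proof of Lemma \ref{border} uses unbounded vectors $u$. To prove Theorem \ref{generic} we must therefore rule out limits of triples, and not only single triples.

\begin{proof}[Proof of Theorem \ref{generic}]
	Write $F = \{x_0 < \cdots < x_{2n}\}$, and let $E$ and $Y$ be the sets of points with even and odd index. In both cases of the theorem the order $N$ satisfies
	\begin{align}\label{orders}
		N \leq n+1, \qquad 3N \leq 4n-2.
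	\end{align}
	Assume, for a contradiction, that every $N$-convex $f$ satisfies $\langle f, 1/p_F \rangle_L \geq 0$.

	\emph{Step 1: a sequence of triples.} By separation, $1/p_F$ lies in the closed convex cone generated by the functions $r_u$ of $N \times N$ triples with spectra in $F$. By Carath\'eodory's theorem it is a limit of sums of $2n+1$ such functions. Each $p_F r_u$ is a polynomial of bounded degree that is non-negative on $(x_{2n}, \infty)$. Along a subsequence, each of the $2n+1$ polynomials thus converges to a polynomial with values in $[0,1]$ on this half-line, that is, to a constant. One of the constants is non-zero. After rescaling, we obtain triples $(A_\nu, B_\nu, C_\nu)$ and vectors $u_\nu$ with $0 \neq r_{u_\nu} \to 1/p_F$.

	Passing to a subsequence, we may assume that the three lists of eigenvalues do not depend on $\nu$, and that the matrices converge to some $A, B, C$. If two of the three traces were equal, all three would be. The three lists would then coincide, by linear independence over $\Q$. This would give
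	\begin{align*}
		ts \tr H_\nu^2 = t \tr A_\nu^2 + s \tr B_\nu^2 - \tr C_\nu^2 = 0,
	\end{align*}
	and so $r_{u_\nu} = 0$. Hence \emph{the three traces are distinct}. They determine the weight $t \in (0,1)$, which therefore does not depend on $\nu$.

	Let $\xi_\nu = H_\nu R_{C_\nu} u_\nu$. For $z > x_{2n}$ we have $G_\nu(z) \geq (z - x_0)^{-1} I$, so $\xi_\nu(z)$ is bounded in $\nu$ by (\ref{gap}). The $\xi_\nu$ lie in a finite-dimensional space of rational functions, so we may assume that $\xi_\nu \to \xi$. Then $ts \langle G \xi, \xi \rangle = 1/p_F$, which forces $\xi = O(z^{-n})$. In terms of Laurent coefficients at infinity,
	\begin{align}\label{krylov}
		H_\nu C_\nu^j u_\nu \to 0 \qquad (0 \leq j \leq n-2).
	\end{align}

	\emph{Step 2: removing the unbounded part.} Let $T$ be the set of points lying in all three spectra, and put $\tau = |T|$ and $U = F \setminus T$. Every point of $F$ is a pole of $1/p_F$, so it lies in at least one spectrum. Thus $3N \geq 2n + 1 + 2\tau$, and (\ref{orders}) gives $\tau \leq n-2$.

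	Let $u_{\nu,x}$ be the component of $u_\nu$ in the eigenspace of $C_\nu$ for $x$. The residue $H_\nu u_{\nu,x}$ of $\xi_\nu$ is bounded, and
	\begin{align*}
		(x - A_\nu) u_{\nu,x} = s H_\nu u_{\nu,x}, \qquad (x - B_\nu) u_{\nu,x} = -t H_\nu u_{\nu,x}.
	\end{align*}
	So $u_{\nu,x}$ is bounded for $x \notin T$, and we may assume that $p_T(C_\nu) u_\nu \to w$. By (\ref{krylov}), also $p_T(A_\nu) u_\nu \to w$ and $p_T(B_\nu) u_\nu \to w$. The spectral projections converge, since the spectra are fixed. Hence the functions
	\begin{align*}
		m_A = \langle R_A w, w \rangle, \qquad m_B = \langle R_B w, w \rangle, \qquad m_C = \langle R_C w, w \rangle
	\end{align*}
	have no poles in $T$. Moreover $(p_T(z) - p_T(C_\nu)) R_{C_\nu}$ is a polynomial in $C_\nu$ of degree less than $\tau$, so (\ref{krylov}) gives $H R_C w = p_T \xi$. Therefore
	\begin{align}\label{limit_gap}
		t m_A + s m_B - m_C = r_w = p_T^2/p_F = p_T/p_U.
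	\end{align}
	Finally, (\ref{krylov}) shows that $H C^j w = 0$ for $j \leq n - 2 - \tau$, so that
	\begin{align}\label{powers}
		A^j w = B^j w = C^j w \qquad (0 \leq j \leq n - 1 - \tau).
	\end{align}

	\emph{Step 3: counting eigenvalues.} By (\ref{powers}), $m_B - m_A = O(z^{-2(n-\tau)})$. Together with (\ref{limit_gap}), this gives a real polynomial $P$ of degree at most $\tau + 1$ with
	\begin{align*}
		m_B - m_A = \frac{P}{p_U}, \qquad m_A - m_C = \frac{p_T - sP}{p_U}, \qquad m_B - m_C = \frac{p_T + tP}{p_U}.
	\end{align*}
	A point that lies in only one of the three spectra is a root of one of these numerators. Suppose that no numerator vanishes identically. Then all such points are algebraic over the field generated by $T$, $t$ and the coefficients of $P$. This field has transcendence degree at most $\tau + 3$ over $\Q(T)$, so there are at most $\tau + 3$ such points. Consequently
	\begin{align*}
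		3N \geq 3\tau + 2|U| - (\tau + 3) = 4n - 1,
	\end{align*}
	contrary to (\ref{orders}). So two of $m_A, m_B, m_C$ coincide.

	\emph{Step 4: the remaining cases.} The residue of (\ref{limit_gap}) is positive on $E \cap U$ and negative on $Y \cap U$, while $m_A, m_B, m_C$ have only positive residues. If $m_A = m_B$, then both $\spec A$ and $\spec B$ contain $E$. As $N \leq n+1 = |E|$, this gives $\tr A = \tr B$, a contradiction.

	The other two cases are symmetric, so let $m_A = m_C$. Then $r_w = s(m_B - m_C)$, so $\spec B = E$, $N = n+1$ and $T \subset E$. Both $\spec A$ and $\spec C$ contain $T$ and the poles of $m_C$, and these poles include $Y$. Since $\tr A \neq \tr C$, the two spectra share at most $n$ points. So $T$ is empty and the set of poles is exactly $Y$. Hence $p_Y(A) w = 0 = p_Y(C) w$. With (\ref{powers}) this gives $A^n w = C^n w$, that is, $H C^{n-1} w = 0$. Now $H R_C w = O(z^{-n-1})$, so $r_w = O(z^{-2n-3})$ by (\ref{gap}). This contradicts $r_w = 1/p_F$.
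\end{proof}

\section{Extension to the convex hull}

\begin{proof}[Proof of Corollary \ref{extension}]
	If $|F| \leq 2$, take an affine extension. Otherwise put $I = \conv(F)$, and let $K$ be the union of the cones $K_3(S) \cap \RR(S)$ over all finite $S \subset I$. This is a convex cone in $\RR(I)$. Every finite subset of $I$ is enclosed by two points of $F$, so every element of $K \cap \RR(F)$ lies in $K_3(S) \cap \RR(S)$ for some finite $S \subset F$. By Theorem \ref{converse} (iii), $f$ satisfies $\Con{n}$ for all $n$. Lemma \ref{few_poles} then shows that $\langle f, \cdot \rangle_L \geq 0$ on $K \cap \RR(F)$.

	Let $x \in I \setminus F$. There are two points $y, y' \in F$ on opposite sides of $x$, and there are two on the same side. The corresponding functions $1/p_{\{x,y,y'\}} \in K$ have residues of opposite signs at $x$. Hence $\RR(I) = \RR(F) + K$. This is the hypothesis of M.~Riesz' extension theorem, by which $\langle f, \cdot \rangle_L$ extends to a linear functional on $\RR(I)$ that is non-negative on $K$. This functional is $\langle g, \cdot \rangle_L$ for an extension $g : I \to \R$ of $f$. It follows that $g$ satisfies $\Con{n}$ for all $n$, and Theorem \ref{jensen} completes the proof.
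\end{proof}

For Theorem \ref{no_extension} we use a recursion that has long finite positive orbits but no infinite one. The finite orbits give interpolants on long windows of $F$, while an extension would give, up to a small error, an infinite orbit.

\begin{proof}[Proof of Theorem \ref{no_extension}]
	Put $l = N+1$ and $\sigma_0 = 2$, and define $w_0, \sigma_1, w_1, \ldots, \sigma_l, w_l$ by
	\begin{align}\label{recursion}
		\frac{1}{w_i} + \frac{1}{\sigma_i} = 1 \quad (0 \leq i \leq l), \qquad w_i + \sigma_{i+1} = c \quad (0 \leq i < l).
	\end{align}
	For $c = 4$ all these numbers equal $2$. So we may fix $c \in (0,4)$ for which they are all positive. For large $\rho$ define
	\begin{align*}
		f(\rho^{2j}) = \rho^j, \qquad f(\rho^{2j+1}) = c \rho^j \qquad (j \in \Z).
	\end{align*}

	We first interpolate $f$ at $1, \rho, \ldots, \rho^{2l}$ by a function of the form
	\begin{align*}
		h(x) = \sum_{j=0}^{l} \frac{\rho^j}{1/w_j + \rho^{2j}/(\sigma_j x)},
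	\end{align*}
	now treating $w_0, \sigma_1, \ldots, w_l$ as unknowns. The quantities $\rho^{-i} h(\rho^{2i})$ and $\rho^{-i} h(\rho^{2i+1})$ are rational functions of $1/\rho$ and the unknowns, regular at $1/\rho = 0$. Their values there are $(1/w_i + 1/\sigma_i)^{-1}$ and $w_i + \sigma_{i+1}$. So at $1/\rho = 0$ the interpolation conditions reduce to (\ref{recursion}), whose Jacobian is triangular with non-zero diagonal. By the implicit function theorem, the conditions have a positive solution for all large $\rho$.

	Since $f(\rho^2 x) = \rho f(x)$, it follows that on any $2N+1$ consecutive points of $F$ the function $f$ agrees with a positive combination of functions $h_\lambda(x) = x/(x+\lambda)$, $\lambda > 0$. For $2 \deg q < m$, polynomial division gives
	\begin{align*}
		[x_0, \ldots, x_m]_{h_\lambda q^2} = (-1)^{m+1} \frac{\lambda \, q(-\lambda)^2}{\prod_{i} (x_i + \lambda)}.
	\end{align*}
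	Thus $f$ satisfies $\Mon{N}$ and $-f$ satisfies $\Con{N}$ for consecutive nodes. Any divided difference on $F$ is a non-negative combination of divided differences of the same order at consecutive nodes (see \cite{Boo} or \cite[Lemma 2.4]{Gen}). So both conditions hold in full. By Theorems \ref{one_sided} and \ref{jensen}, $f$ is $N$-monotone and $-f$ is $N$-convex.

	Suppose that $g$ is a $2$-monotone extension of $f$ to $(0,\infty)$. It is increasing, hence positive. It is also concave. Indeed, as in \cite[Section 7]{Gen}, taking $q(x) = x - x_3$ in $\Mon{2}$ gives
	\begin{align*}
		[x_0, x_1, x_2]_{x g} - x_3 [x_0, x_1, x_2]_g \geq 0,
	\end{align*}
	and we may let $x_3 \to \infty$. Inversion reverses the order of positive definite matrices, so $g^*(x) = 1/g(1/x)$ is $2$-monotone and hence concave as well. Put $\mu = \sqrt{\rho}$ and
	\begin{align*}
		W_j = \mu^{-2j} g(\mu^{4j+1}), \qquad \Sigma_j = \mu^{-2j+1} g(\mu^{4j-1}).
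	\end{align*}
	Every $x > 0$ is the convex combination $\frac{\mu}{\mu+1} \cdot \frac{x}{\mu} + \frac{1}{\mu+1} \cdot \mu x$. Using this for $g$ at $x = \mu^{4j+2}$ and for $g^*$ at $x = \mu^{-4j}$, we get
	\begin{align*}
		W_j + \Sigma_{j+1} \leq c \theta, \qquad \frac{1}{W_j} + \frac{1}{\Sigma_j} \leq \theta, \qquad \text{where } \theta = 1 + \frac{1}{\mu}.
	\end{align*}
	The second inequality implies $W_j + \Sigma_j \geq 4/\theta$. Therefore $\Sigma_{j+1} - \Sigma_j \leq c\theta - 4/\theta$ for all $j$. If $\rho$ is large enough, the right-hand side is negative. Then $\Sigma_j \to -\infty$, contradicting $g > 0$.

	Finally, suppose that $-g$ is a $2$-convex extension of $-f$. Then $g$ is concave, hence continuous and positive. A standard argument (see \cite{Hansen}) shows that $g$ is $2$-monotone. Namely, for $0 < A < B$ and $0 < t < 1$,
	\begin{align*}
		g(tB) \geq t g(A) + (1-t) \, g\left( \tfrac{t}{1-t} (B-A) \right) \geq t g(A).
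	\end{align*}
	Letting $t \to 1$ gives $g(A) \leq g(B)$, and the case $A \leq B$ follows by continuity. We have just shown that no such $g$ exists.
\end{proof}

\begin{rem}
	Already the restriction of $f$ to some finite set $\{\rho^j : |j| \leq k\}$ has no $2$-monotone extension to its convex hull. Otherwise Helly's selection theorem would give a pointwise limit of such extensions, and this limit would be a $2$-monotone extension of $f$ to $(0,\infty)$.
\end{rem}

\end{document}
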